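# A short elementary proof of exponential convergence for the Olayé–Tomašević telomere branching process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olayé and Tomašević proved that the normalised mean semigroup of a multidimensional age-dependent branching process with a singular jump kernel converges exponentially fast to a stationary profile. We give a short, self-contained proof of their full theorem. It combines three estimates along one line of descent with a Perron–Frobenius criterion, which we prove from Fatou's lemma and one contraction inequality. The proof also removes the dependence of the error bound on the initial age.

## 1. Introduction

### Previous results

The theorem is the main result of Olayé and Tomašević [OT, §2.3]. Their proof, the only one I know of, occupies Sections 3–4 and Appendices A–D of [OT]. It builds an auxiliary absorbed Markov process, uses the theory of right processes to place it on a suitable path space, and applies Velleret's quasi-ergodic theorem [Ve]. The hypotheses of that theorem are checked through chains of local Doeblin conditions, couplings with Bellman–Harris processes, the renewal theorem and a weak Harnack inequality.

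Two other general theories are relevant. The non-conservative Harris theorems of [CV] and [BCGM] assume a comparison of masses that is uniform in time. Verifying this comparison is the main obstacle identified in [OT]. The theorems of Hennion [He, Theorem III.1] and Villemonais [Vi] derive quasi-compactness from decompositions like the one in Proposition 2(i) below, and [Vi] deduces long-time asymptotics. They rely on compact operators and the essential spectral radius, and they leave the estimates for the model to be proved.

### What is new

We prove the whole theorem without using any of these results or any lemma of [OT].

| In [OT] | Here |
|---|---|
| Auxiliary process, right processes, Velleret's theorem | A direct argument with kernels (Proposition 2) |
| Bellman–Harris couplings and the renewal theorem | Markov's inequality and geometric series (Lemmas 3 and 4) |
| Chains of local Doeblin conditions | One change of variables in dimension one (Lemma 5) |
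| A separate stopping-time argument for the density of the profile | One line from Lemma 4 |

The conclusion is also stronger. In [OT] the error bound grows polynomially with the initial age, and [OT, §6] asks for an improvement on this point. The case $r=0$ of Theorem 1 is uniform in the age.

Several ideas are borrowed. Discarding lineages that jump too often or leave a coordinate untouched comes from [Ve] and [OT]. The cancellation $2\cdot\frac12=1$ in (7) is in [OT]. In Proposition 2, the weighted contraction is adapted from Hairer and Mattingly [HM], and the subtraction of a rank-one kernel from Nummelin [Nu]. The statement of Proposition 2 is within reach of quasi-compactness theory; what is offered here is its short direct proof.

## 2. The model and the theorem

### The model

Fix $k\ge1$. Put $d=2k$, $S=\mathbb R_+^d$ and $E=S\times\mathbb R_+$. A cell with telomere lengths $x\in S$ and age $a$ ages at unit speed and divides at rate $b(x,a)$. It is then replaced by two daughters, obtained from two copies of $x$ as follows.

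1. A set $I\subset\{1,\dots,d\}$ is drawn uniformly among the $2^k$ *admissible* sets, those containing exactly one of $i$ and $i+k$ for each $i\le k$. Independent amounts with density $g$ are subtracted from the coordinates in $I$ of the first copy and from the coordinates outside $I$ of the second. Call the results $y,y'$.
2. A pair $(J,J')$ of sets of coordinates is drawn with probability $p_{J,J'}(y,y')=p_{J',J}(y',y)$. Independent amounts with densities $h(y_i,\cdot)$, $i\in J$, and $h(y'_i,\cdot)$, $i\in J'$, are added to the corresponding coordinates.
3. A daughter with a negative coordinate is sent to a cemetery $\partial$. Otherwise it starts life at age $0$.

All functions are Borel and vanish at $\partial$. Starting from one cell $(x,a)$, let $M_tf(x,a)$ be the expected sum of $f$ over the cells alive at time $t$. By the branching Markov property, $(M_t)$ is a semigroup of nonnegative kernels on $E$.

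Follow the first daughter at every division. Her successive lengths form a Markov chain $X_0=x,X_1,\dots$ absorbed at $\partial$. Let $I_n$ be the set shortened in step $n$, and let $\mathcal F$ be the $\sigma$-field generated by all the $X_n$ and $I_n$. The mean offspring kernel is
$$Kf(x)=2\,\mathbb E_x f(X_1).$$

Given $\mathcal F$, the lifetimes $\tau_0,\tau_1,\dots$ before absorption are independent. The hazard rate of $\tau_0$ is $b(x,a+\cdot)$, and that of $\tau_n$ is $b(X_n,\cdot)$ for $n\ge1$. Put $T_0=0$ and $T_n=\tau_0+\dots+\tau_{n-1}$. On $\{T_n\le t<T_{n+1}\}$, the current age $a_t$ equals $a+t$ if $n=0$ and $t-T_n$ otherwise.

The two daughters are exchangeable, so all $2^n$ lines of descent of length $n$ have the same law. Hence
$$M_tf(x,a)=\sum_{n\ge0}2^n\,\mathbb E_{x,a}\big[f(X_n,a_t);\ T_n\le t<T_{n+1}\big].\tag{1}$$

### Hypotheses

**(A)** There are $\delta,\Delta>0$ with the following properties. The density $g$ vanishes outside $[0,\delta]$, and is bounded above and away from $0$ on $[0,\delta]$. Each $h(s,\cdot)$ vanishes outside $[0,\Delta]$, and $h$ is locally bounded. For each compact $Z\subset\mathbb R$ there is $\rho>0$ with $\inf_{Z\times[0,2\rho]}h>0$.

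**(B)** There are triples $(I^j,J^j,J'^j)$, $1\le j\le m_0$, with $I^j$ admissible, $I^j\subset J^j$ and $\bigcup_jI^j=\{1,\dots,d\}$. Each $p_{J^j,J'^j}$ is bounded away from $0$ on bounded subsets of $[-\delta,\infty)^{2d}$.

**(C)** For every $t$, $b^*(t):=\sup_{x\in S,\,a\le t}b(x,a)<\infty$. There are $a_0,b_0>0$ with $b(x,a)\ge b_0$ for $a\ge a_0$. Moreover $\underline b(a)\le b(x,a)\le\overline b(a)$, where $\underline b,\overline b$ are the hazard rates of two probability densities on $(0,\infty)$. We write $\underline\ell,\overline\ell$ for the Laplace transforms of these densities.

**(D)** There are $\kappa,L_0>0$ and a locally bounded function $V$ on $S$, with $\inf V>0$, such that for all $x\in S$ and all admissible $I$,
$$K\big(V1_{S\setminus[0,L_0]^d}\big)(x)\le\kappa V(x),\qquad \mathbb E_x[V(X_1)\mid I_1=I]\le\kappa V(x).$$

**(E)** There are $0<\beta<\alpha$, an integer $G\ge1$ and a nonempty Borel set $F\subset S$ such that
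$$\kappa\,\overline\ell(\beta)\le1,\qquad \underline\ell(\alpha)^G\,K^G1_F\ge1_F.$$

These follow directly from the hypotheses of [OT]:

- (A) follows from their $(S_{1.1})$ and $(S_{1.3})$, and (B) is $(S_{1.2})$.
- (C) follows from their standing assumption on $b$ and $(S_3)$. The two densities are their $\mathcal F_0$ and $\mathcal J_0$.
- (D) is $(S_{2.2})$(i)–(iii), with $\kappa=1+\varepsilon_1$ and $L_0=B_{\max}L_{\rm ret}$.
- (E) follows from $(S_{2.1})$, $(S_{3.2})$ and $(S_{3.3})$, with $F=K_{\rm ren}$.

We do not need $(S_{2.2})$(iv), the second condition of $(S_{3.2})$, or polynomial growth of $b$.

### The theorem

For real $r\ge0$, put
$$\psi_r(x,a)=(1+a)^rV(x),\qquad \Sigma(x,a)=\exp\Big(-\int_0^ab(x,s)\,ds\Big).$$
Let $\ell_x(z)=\int_0^\infty e^{-zs}\,b(x,s)\Sigma(x,s)\,ds$ be the Laplace transform of the lifetime of a newborn cell with lengths $x$.

**Theorem 1.** *Assume (A)–(E). There is a unique triple $(N,\phi,\lambda)$, with $N$ defined up to null sets, such that:*

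- *$\lambda\ge\alpha$, $N\ge0$, $0<\phi\le CV$ for some $C$, and $\int_EN=\int_EN\phi=1$;*
- *for every $r\ge0$ we have $\int_EN\psi_r<\infty$, and there are $C_r,\omega_r>0$ such that*
$$\sup_{|f|\le\psi_r}\Big|e^{-\lambda t}\mu M_tf-\mu(\phi)\int_EfN\Big|\le C_r\,e^{-\omega_rt}\,|\mu|(\psi_r)\tag{2}$$
*for all $t\ge0$ and all signed measures $\mu$ with $|\mu|(\psi_r)<\infty$.*

*Moreover, $N(x,a)=N_0(x)e^{-\lambda a}\Sigma(x,a)$ for some nonnegative $N_0\in L^1(S)$, and for every bounded $f$ on $S$,*
$$\int_Sf(x)N_0(x)\,dx=\int_SKf(x)\,\ell_x(\lambda)\,N_0(x)\,dx.\tag{3}$$

The theorem of [OT] uses the weights $(1+a^r)V(x)$ for integers $r\ge d_b\ge1$, where $d_b$ is the degree of their polynomial bound on $b$. These weights are comparable to $\psi_r$, so Theorem 1 contains their theorem.

## 3. A Perron–Frobenius criterion

Given a weight $\psi>0$, write $\|f\|=\sup|f|/\psi$, and use the same notation for the associated operator norm. A nonnegative kernel $P$ satisfies $\|P\|=\|P\psi\|$. The kernel $u\otimes\nu$ maps $f$ to $\nu(f)\,u$. The constants $c,C>0$ may change from line to line.

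**Proposition 2.** *Let $(M_t)_{t\ge0}$ be a semigroup of nonnegative kernels on a measurable space. Assume that $\sup_{t\le1}\|M_t\|<\infty$ and that $\lambda=\lim_{t\to\infty}t^{-1}\log\|M_t\|$ is finite. Let $\nu$ be a probability measure carried by a set $D$ on which $\psi$ is bounded above and away from $0$. Suppose that:*

*(i) for some $T>0$, $M_T=R+A$, where $R,A$ are nonnegative kernels with $\|R\|<e^{\lambda T}$ and $A\le C\,\psi\otimes\nu$;*

*(ii) for every sufficiently large $t$, there is $c(t)>0$ with $M_t\ge c(t)\,1_D\otimes\nu$.*

*Then there are a function $\phi\ge0$ and a measure $\pi\ge0$, with $\|\phi\|<\infty$, $\pi(\psi)<\infty$ and $\nu(\phi)=\pi(\phi)=1$, such that for some $C,\omega>0$ and all $t\ge0$,*
$$M_t\phi=e^{\lambda t}\phi,\qquad\pi M_t=e^{\lambda t}\pi,\qquad\|e^{-\lambda t}M_t-\phi\otimes\pi\|\le Ce^{-\omega t}.$$

**Proof.** Replace $M_tf$ by $e^{-\lambda t}M_t(\psi f)/\psi$. This preserves (i) and (ii), and the normalisation $\nu(\phi)=1$ can be restored afterwards by rescaling. So we may assume $\psi=1$ and $\lambda=0$.

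Put $P=M_T$ and $\theta=\|R\|<1$. Since $\|P^n\|^{1/n}\to1$, submultiplicativity gives $\|P^n\|\ge1$ for all $n$. By (ii), there are $m\ge1$ and $c_n>0$ with $P^n\ge c_n1_D\otimes\nu$ for all $n\ge m$.

The kernel $A$ charges only $D$, so $P1\le\theta+P1_D$. By induction,
$$P^n1\le\theta^n+\sum_{j=1}^n\theta^{n-j}P^j1_D.\tag{4}$$

*Step 1: the powers of $P$ are bounded.* Let $u_n=\nu(P^n1_D)$. Then $P^{m+n}1_D\ge c_mu_n1_D$, and iterating gives $\|P^{j(m+n)}\|\ge(c_mu_n)^j$. Take $j$-th roots and let $j\to\infty$ to get $u_n\le1/c_m$. In particular $c_m\le1$, because $u_0=1$.

Put $B=1/(c_m(1-\theta))\ge1$. By (4), $\nu(P^n1)\le1+B$. Applying (i) to the function $P^n1$ gives
$$\|P^{n+1}\|\le\theta\|P^n\|+C\,\nu(P^n1).$$
Hence $\sup_n\|P^n\|<\infty$. Taking upper limits in the same inequality, and using $\|P^n\|\ge1$, also gives $\limsup_n\nu(P^n1)>0$.

*Step 2: an invariant function.* Let $v=\limsup_nP^n1$. Fatou's lemma for uniformly bounded sequences gives $v\le Pv$ and $\nu(v)>0$. So $P^nv$ increases to a function $\phi$, which is bounded by Step 1. By monotone convergence, $P\phi=\phi$.

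Rescale so that $\nu(\phi)=1$. Then $\phi=P^m\phi\ge c_m1_D$, so $P^j1_D\le\phi/c_m$ for all $j$. Now (4) gives
$$P^n1\le\theta+B\phi\qquad(n\ge1).\tag{5}$$

*Step 3: a contraction.* Let $\varepsilon=(1-\theta)/(16B)$, and choose $n\ge1$ with $\|\phi\|\theta^n\le\varepsilon$. By (4),
$$\phi=P^n\phi\le\varepsilon+\|\phi\|\sum_{j=1}^nP^j1_D.$$
Put $l=n+m$. For $1\le j\le n$ we have $P^l=P^jP^{l-j}\ge c_{l-j}\,(P^j1_D)\otimes\nu$. Averaging over $j$, we find $\sigma\in(0,1]$ such that
$$P^l\ge\sigma(\phi-\varepsilon)\otimes\nu.$$

Let $Q=P^l-\sigma\phi\otimes\nu$. It is the difference of the nonnegative kernels $Q+\sigma\varepsilon\,1\otimes\nu$ and $\sigma\varepsilon\,1\otimes\nu$. Put $\zeta=\sigma/(2B)$ and $H=\phi+\zeta$, so that $1\le\nu(H)\le2$. If $|f|\le H$, then by (5),
$$\begin{aligned}|Qf|&\le QH+2\sigma\varepsilon\,\nu(H)\\&\le\phi+\zeta(\theta+B\phi)-\sigma\phi+4\sigma\varepsilon\\&=\Big(1-\frac\sigma2\Big)\phi+\frac{1+\theta}2\,\zeta\ \le\ \xi H,\end{aligned}$$
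where $\xi=\max\{1-\sigma/2,\,(1+\theta)/2\}<1$. Since $H$ is bounded above and away from $0$, it follows that $\|Q^j\|\le C\xi^j$.

*Step 4: convergence.* Since $P^l\phi=\phi$, induction gives
$$P^{lj}=Q^j+\sigma\,\phi\otimes\sum_{i<j}\nu Q^i.$$
The series $\pi=\sigma\sum_{i\ge0}\nu Q^i$ converges in total variation, and $\|P^{lj}-\phi\otimes\pi\|\le C\xi^j$. In particular $\pi=\lim_j\nu P^{lj}$ is nonnegative and $\pi(\phi)=1$.

For $s\ge0$, the function $M_s\phi$ is bounded and $P$-invariant. It therefore equals $\chi(s)\phi$, where $\chi(s)=\pi(M_s\phi)\ge0$. The function $\chi$ is locally bounded and satisfies $\chi(s+s')=\chi(s)\chi(s')$ and $\chi(T)=1$, so it is bounded. Then $\chi(s)^j=\chi(js)$ forces $\chi\le1$, and $\chi(s)\chi(jT-s)=1$ for $jT\ge s$ forces $\chi=1$.

Thus $M_s\phi=\phi$, and for $0\le s<lT$,
$$\|M_{jlT+s}-\phi\otimes\pi\|=\|M_s(P^{lj}-\phi\otimes\pi)\|\le C\xi^j.$$
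Finally, $\pi M_s=\lim_{t\to\infty}\nu M_{t+s}=\pi$. ∎

## 4. Three estimates along a line of descent

Fix $r\ge0$ and take $\psi=\psi_r$. This weight is locally bounded and bounded away from $0$.

A larger hazard rate gives a stochastically smaller lifetime. So for $z>0$, on $\{X_n\ne\partial\}$,
$$\underline\ell(z)\le\mathbb E[e^{-z\tau_n}\mid\mathcal F]\le\overline\ell(z).$$
This holds for $n\ge1$, and also for $n=0$ when $a=0$. The function $\overline\ell$ decreases strictly from $1$ to $0$.

Dropping $\tau_0$ and using Markov's inequality, we obtain
$$\mathbb P(T_n\le t\mid\mathcal F)\le e^{zt}\,\overline\ell(z)^{n-1}\quad\text{on }\{X_n\neq\partial\}.$$
For $n=0$ this is trivial. We also have $1+a_t\le(1+a)(1+t)$. Consequently, the $n$-th term of (1), restricted to an event $\Gamma\in\mathcal F$, is a kernel of norm at most
$$(1+t)^r\,e^{zt}\,\overline\ell(z)^{n-1}\,w_n(\Gamma),\qquad\text{where}\quad w_n(\Gamma)=\sup_{x\in S}\frac{2^n\,\mathbb E_x[V(X_n);\Gamma]}{V(x)}.\tag{6}$$

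Iterating (D) with the Markov property gives, for each coordinate $i$,
$$\begin{gathered}w_n(\Omega)\le(2\kappa)^n,\qquad w_n\big(X_1,\dots,X_n\notin[0,L_0]^d\big)\le\kappa^n,\\ w_n\big(i\notin I_1\cup\dots\cup I_n\big)\le\kappa^n.\end{gathered}\tag{7}$$
Here $\Omega$ is the sure event. In the last bound, $\mathbb P(i\notin I_1)=1/2$ cancels the factor $2$ at each step.

Fix $\gamma\in(\beta,\alpha)$ and a large $z_0$, so that
$$\kappa\,\overline\ell(\gamma)<1,\qquad2\kappa\,\overline\ell(z_0)<1.$$
For $0<\eta<L$, put $D_{\eta,L}=[\eta,L]^d\times[0,L]\subset E$.

**Lemma 3 (growth).** *We have $\sup_{t\le1}\|M_t\|<\infty$, and $\lambda=\lim_{t\to\infty}t^{-1}\log\|M_t\|$ exists and lies in $[\alpha,\infty)$.*

**Proof.** Sum (6) over $n$ with $\Gamma=\Omega$ and $z=z_0$. This gives $\|M_t\|\le C(1+t)^re^{z_0t}$. By submultiplicativity, the limit $\lambda$ exists in $[-\infty,\infty)$.

For $x\in F$, formula (1) gives
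$$\begin{aligned}\alpha\int_0^\infty e^{-\alpha t}M_t1(x,0)\,dt&=\sum_n2^n\,\mathbb E_{x,0}\big[e^{-\alpha T_n}(1-e^{-\alpha\tau_n});\,X_n\ne\partial\big]\\&\ge\big(1-\overline\ell(\alpha)\big)\sum_n\underline\ell(\alpha)^nK^n1(x).\end{aligned}$$
By (E), every term of the last series with $n$ divisible by $G$ is at least $1$. So the integral diverges. Since $M_t1(x,0)\le\|M_t\|\,V(x)/\inf V$, we must have $\lambda\ge\alpha$. ∎

**Lemma 4 (upper bound).** *There is a constant $C$ with the following property. For each $t>0$ there are $0<\eta<L$, $C_t<\infty$ and nonnegative kernels $R_t,A_t$ such that $M_t=R_t+A_t$,*
$$\|R_t\|\le C(1+t)^re^{\gamma t},\qquad A_t(x,a;\cdot)\le C_t\,\mathrm{Leb}|_{D_{\eta,L}}\quad\text{for all }(x,a)\in E.$$

**Proof.** By (6) with $z=z_0$, we can choose $n_1$ so that the terms $n>n_1$ of (1) have total norm at most $1$. Call a lineage of length $n$ with $X_n\ne\partial$ *good* if

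- $n\le n_1$;
- $X_j\in[0,L_0]^d$ for some $1\le j\le n$;
- $I_1\cup\dots\cup I_n=\{1,\dots,d\}$.

Let $A'$ be the contribution of the good lineages to (1). By (6) with $z=\gamma$, (7) and a union bound,
$$\|M_t-A'\|\le1+(d+1)(1+t)^re^{\gamma t}\sum_{n\ge0}\kappa^n\,\overline\ell(\gamma)^{n-1}\le C(1+t)^re^{\gamma t},$$
with $C$ independent of $t$. We now show that $A'$ has a bounded density. In the rest of the proof, constants may depend on $t$.

*Lengths.* Each step changes each coordinate by at most $\delta+\Delta$. So a good lineage, including its starting point, stays in $[0,L]^d$, where $L=t+L_0+n_1(\delta+\Delta)$.

Let $\Lambda$ be Lebesgue measure on $[-\delta,\Delta]$. Let $\Lambda_I$ be the product measure whose $i$-th factor is $\Lambda$ for $i\in I$ and $\delta_0+\Lambda$ for $i\notin I$. For $x\in[0,L]^d$,
$$\mathbb P_x\big(I_1=I,\ X_1\ne\partial,\ X_1-x\in\cdot\,\big)\le C\Lambda_I.$$
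To see this, bound each $p_{J,J'}$ by $1$ and sum over the finitely many pairs $(J,J')$. Each pair then contributes a product measure. Its $i$-th factor is $\delta_0$ if $i\notin I\cup J$, and otherwise has a bounded density on $[-\delta,\Delta]$, by (A).

By the Markov property, the law of $X_n-x$ restricted to good lineages with prescribed $I_1,\dots,I_n$ is at most $C^n\Lambda_{I_1}*\dots*\Lambda_{I_n}$. This is a product of one-dimensional convolutions of finite measures. Each convolution contains a factor $\Lambda$, because the $I_j$ cover all coordinates. So the product has a bounded density.

*Age.* A good lineage has $n\ge2$, since $|I_1|=k<d$. Given $\mathcal F$, the density of $\tau_1$ on $[0,t]$ is at most $b^*(t)$. By independence, the same bound holds on $[0,t]$ for $T_n$, and hence for $t-T_n$.

Summing over the finitely many choices of $n,I_1,\dots,I_n$, we obtain
$$A'(x,a;\cdot)\le C_t\,\mathrm{Leb}|_{[0,L]^{d+1}}.$$
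Define $A_tf=A'(f1_{D_{\eta,L}})$. The volume of $[0,L]^{d+1}\setminus D_{\eta,L}$ tends to $0$ with $\eta$, so $\|A'-A_t\|\le1$ for small $\eta$. Then $R_t=M_t-A_t$ satisfies the required bound. ∎

**Lemma 5 (lower bound).** *Let $0<\eta<L$. For every sufficiently large $t$, there is $c(t)>0$ such that*
$$M_t(x,a;\cdot)\ge c(t)\,\mathrm{Leb}|_{D_{\eta,L}}\quad\text{for all }(x,a)\in[0,L]^{d+1}.$$

**Proof.** *Lengths.* We first find $n\ge1$ and $c>0$ such that
$$K^n(x,\cdot)\ge c\,\mathrm{Leb}|_{[\eta,L]^d}\quad\text{for all }x\in[0,L]^d.\tag{8}$$

Choose $0<\rho\le\delta/2$ such that $h$ is bounded away from $0$ on $[-\delta,L+1]\times[0,2\rho]$. Start in $[0,L+1]^d$, and keep only divisions of type $(I^j,J^j,J'^j)$. By (A) and (B), the law of the first daughter's increment, before possible removal, dominates a constant times a product measure whose $i$-th factor is

- Lebesgue measure on $[-\rho,\rho]$ if $i\in I^j$ (a *two-sided step*);
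- Lebesgue measure on $[0,\rho]$ if $i\in J^j\setminus I^j$ (a *one-sided step*);
- $\delta_0$ if $i\notin J^j$.

In the first case, the shortening and the lengthening have a joint density bounded away from $0$ on $[0,2\rho]^2$. So their difference has a density bounded away from $0$ on $[-\rho,\rho]$.

Run through the types $j=1,\dots,m_0$ cyclically for $n=m_0\lceil2L/\rho\rceil$ steps, keeping only paths that stay in $[0,L+1]^d$. Both the lower bounds and this constraint factor over the coordinates. It therefore suffices to treat one coordinate, starting at $x\in[0,L]$, and to bound from below the density of its endpoint at $y\in[\eta,L]$.

This coordinate makes $q\ge2L/\rho$ two-sided steps. Let $v_j$ be its position just after the $j$-th of them, with $v_0=x$. Use as variables the one-sided increments, the positions $v_1,\dots,v_{q-1}$, and the endpoint $y$. This change of variables is triangular with Jacobian $1$.

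Put $\varepsilon=\min\{\eta,1/2,\rho/6\}$. Let each one-sided increment range over $[0,\varepsilon/n]$, and let
$$v_j\in x+\tfrac jq(y-x)+[0,\varepsilon]\qquad(1\le j<q).$$
Then $v_q\in[y-\varepsilon,y]$. The whole path stays in $[0,L+2\varepsilon]\subset[0,L+1]$, and every two-sided increment has size at most $L/q+3\varepsilon\le\rho$. So all these paths are allowed. The density at $y$ is at least the volume of this set of parameters, which is at least $(\varepsilon/n)^n$. This proves (8).

*Age.* Let $t\ge na_0+L+1$ and $a\le L$, and put $e_t=\exp(-t\,b^*(L+t))>0$. Condition on $\mathcal F$, with $X_n\ne\partial$. Each of $\tau_0,\dots,\tau_{n-1}$ has density at least $b_0e_t$ on $[a_0,t]$. Hence the density of $T_n$ at $s\in[t-L,t]$ is at least
$$(b_0e_t)^n\frac{(s-na_0)^{n-1}}{(n-1)!}\ge\frac{(b_0e_t)^n}{(n-1)!}.$$
Independently, $\tau_n>L$ with probability at least $e_t$. For $f\ge0$, the $n$-th term of (1) is therefore at least
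$$\frac{e_t(b_0e_t)^n}{(n-1)!}\int_0^L\!\!\int_Sf(y,a')\,K^n(x,dy)\,da'.$$
Now apply (8). ∎

## 5. Proof of Theorem 1

**Convergence.** Fix $r\ge0$. By Lemma 3, $\lambda\ge\alpha>\gamma$. So Lemma 4 gives $\|R_T\|<e^{\lambda T}$ for some large $T$. Let $D=D_{\eta,L}$ be the corresponding box, and let $\nu$ be the uniform distribution on $D$.

Lemmas 4 and 5 give hypotheses (i) and (ii) of Proposition 2. We obtain $\phi$ and $\pi$, which we rescale so that $\pi(1)=\pi(\phi)=1$. Integrating the estimate of Proposition 2 against $\mu$ gives (2), with $\pi(f)$ in place of $\int fN$.

**Positivity.** Any $(x,a)\in E$ lies in $[0,L']^{d+1}$ for some $L'\ge L$. For large $t$, Lemma 5 applied to $D_{\eta,L'}$ gives
$$e^{\lambda t}\phi(x,a)=M_t\phi(x,a)\ge c(t)\int_D\phi>0.$$

**Uniqueness.** Estimate (2), for any one value of $r$, implies $e^{-\lambda t}M_tf\to\pi(f)\phi$ pointwise for every bounded $f$. Taking $f=1$ determines $\lambda$ and $\phi$, and general $f$ then determines $\pi$. So the triple is unique and does not depend on $r$. In particular $\phi\le CV$, by the case $r=0$, and $\pi(\psi_r)<\infty$ for every $r$.

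**Existence of a density.** If $Z\subset E$ is Lebesgue-null, Lemma 4 gives
$$\pi(Z)=e^{-\lambda t}\pi(M_t1_Z)=e^{-\lambda t}\pi(R_t1_Z)\le C(1+t)^re^{(\gamma-\lambda)t}\xrightarrow[t\to\infty]{}0.$$
So $\pi$ has a density $N$.

**Dependence on age.** If $f\ge0$ vanishes at ages at most $t$, only the term $n=0$ contributes to (1):
$$M_tf(x,a)=f(x,a+t)\,\frac{\Sigma(x,a+t)}{\Sigma(x,a)}.$$
Put $\widetilde N(x,a)=e^{\lambda a}N(x,a)/\Sigma(x,a)$. The identity $\pi(M_tf)=e^{\lambda t}\pi(f)$ for all such $f$ says that, for each $t$, $\widetilde N(x,a+t)=\widetilde N(x,a)$ almost everywhere. By Fubini's theorem, $\widetilde N$ agrees almost everywhere with a function $N_0(x)\ge0$. This is the stated form of $N$. Since $e^{-\lambda a}\Sigma(x,a)\ge e^{-\lambda-b^*(1)}$ for $a\le1$, the function $N_0$ is integrable.

**Equation (3).** Let $f$ be bounded on $S$, and put $f_t(x,a)=f(x)1_{\{a<t\}}$. The term $n=0$ of $M_tf_t$ vanishes. For $t\le1$, each division after the first occurs before time $t$ with conditional probability at most $b^*(1)t$. So (1) gives, as $t\downarrow0$,
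$$e^{\lambda t}\pi(f_t)=\pi(M_tf_t)=2\,\mathbb E_\pi[f(X_1);T_1\le t]+O(t)\,\mathbb P_\pi(T_1\le t).$$
By the form of $N$, the right-hand side equals $\int_S\big(Kf(x)+O(t)\big)\,W_t(x)\,N_0(x)\,dx$, where
$$W_t(x)=\int_0^\infty e^{-\lambda a}\int_a^{a+t}b(x,s)\Sigma(x,s)\,ds\,da=\int_0^\infty b(x,s)\Sigma(x,s)\int_{(s-t)^+}^se^{-\lambda a}\,da\,ds.$$
The last expression shows that $0\le W_t\le t$ and $W_t(x)/t\to\ell_x(\lambda)$. The form of $N$ also gives $\pi(f_t)/t\to\int_SfN_0$. Dividing by $t$ and using dominated convergence proves (3). ∎
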